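\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}\rm}{\hfill$\blacksquare$\bigskip}

\newcommand{\items}{\mathcal{M}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\MES}{\mathrm{MES}}
\newcommand{\MMS}{\mathrm{MMS}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the ex-ante cost of ex-post fairness\\ with subadditive valuations and arbitrary entitlements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods in which every agent gets a fraction of her anyprice share (APS) in every outcome, and a fraction of her maximum expectation share (MES) in expectation. For subadditive valuations, such lotteries were known only for equal entitlements, and their ex-ante ratio was below their ex-post ratio. We remove both restrictions. Every algorithm that finds $\rho$-APS allocations for arbitrary entitlements can be transformed into a lottery that is $\Omega(\rho)$-APS ex-post and gives a constant fraction of the MES ex-ante, where the constant does not depend on $\rho$.

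We also show that the best ex-ante ratio cannot be retained. Any positive ex-post guarantee lowers it from $\frac12$ to at most $\frac13$ for subadditive valuations, and from $1-\frac1e$ to at most $\frac12$ for XOS valuations. For XOS valuations and equal entitlements we match this bound within $4\%$: every ex-ante ratio below $0.48$ is compatible with a constant ex-post ratio. The previous ex-ante ratio was $\frac4{27}$. For XOS valuations and arbitrary entitlements, we obtain $\frac16$-MES ex-ante together with $\frac3{16}$-APS ex-post.
\end{abstract}

\section{Introduction}

When indivisible goods are divided among heirs or business partners, a lottery is often unavoidable, since only one of them can get the most valuable good. The participants then care about their prospects before the draw, and also about what they hold after it. Their claims on the goods need not be equal. We ask to what extent both concerns can be met at once.

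There is a set $\items$ of $m$ items and there are $n\ge2$ agents. Agent $i$ has an entitlement $b_i>0$, where $\sum_i b_i=1$, and a monotone valuation $v_i$ with $v_i(\emptyset)=0$. An allocation gives the agents disjoint bundles $A_1,\dots,A_n$. Leftover items can be handed out arbitrarily, so we ignore them. A {\em lottery} is a distribution over allocations. We consider two classes of valuations.

\begin{itemize}
\item A valuation is {\em subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.
\item A valuation is {\em XOS} if every bundle $B$ has a {\em clause}: a nonnegative additive function $w_B$, supported on $B$, with $w_B(B)=v(B)$ and $w_B(S)\le v(S)$ for all $S$. XOS valuations are subadditive.
\end{itemize}

We measure fairness by two shares, the anyprice share~\cite{BEF24} and the maximum expectation share~\cite{FG25}.

\begin{definition}
A random bundle $B$ is {\em $b$-bounded} if $\Pr[e\in B]\le b$ for every item $e$. The {\em anyprice share} $\APS_i$ is the largest $t$ such that some $b_i$-bounded random bundle always has $v_i(B)\ge t$. The {\em maximum expectation share} $\MES_i$ is the largest value of $\E[v_i(B)]$ over $b_i$-bounded random bundles.
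\end{definition}

With equal entitlements, one may require $B$ to be a uniformly random part of a partition of $\items$ into $n$ parts. The two shares then become the {\em maximin share} (MMS)~\cite{Bud11} and the version of the MES used in~\cite{Fei26}, which we call the {\em partition MES}. These are at most the APS and the MES, respectively.

A lottery is {\em $\rho$-APS ex-post} if $v_i(A_i)\ge\rho\cdot\APS_i$ for every agent and every allocation in its support. It is {\em $\eta$-MES ex-ante} if $\E[v_i(A_i)]\ge\eta\cdot\MES_i$ for every agent. A result that provides both is called a {\em best of both worlds} result.

\subsection{Known results}

If only ex-ante fairness is required, the optimal ratios are $\frac12$ for subadditive valuations and $1-\frac1e$ for XOS valuations~\cite{Fei09,FG25}.

For ex-post fairness with equal entitlements, Li and Sun~\cite{LS26} obtain $\Omega(1/\log^*n)$-MMS for subadditive valuations and $\frac5{16}$-MMS for XOS valuations. For arbitrary entitlements, Feige and Grinberg~\cite{FG25} obtain $\Omega(\log\log m/\log m)$-APS and $\frac16$-APS, respectively.

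For additive valuations and equal entitlements, ex-post fairness has no ex-ante cost: the full MES is compatible with $\frac12$-MMS~\cite{BEF22}. The work closest to ours is that of Feige~\cite{Fei26}. For subadditive valuations and equal entitlements, he transforms any $\rho$-MMS algorithm into a lottery that keeps this guarantee and gives a $\min[\frac{\rho}{2+\rho},\frac14]$ fraction of the partition MES. For XOS valuations he obtains $\frac4{27}$ ex-ante with $\frac4{17}$ ex-post.

That paper points out two limitations. First, its approach cannot give an ex-ante ratio above $\rho$. Second, it leaves unequal entitlements open. The obstacle is that an agent with a tiny entitlement must sometimes win a very valuable item, and removing this item can reduce the APS of other agents to zero.

\subsection{Our results}

Our first theorem removes both limitations, at the cost of a constant factor ex-post. A class of valuations is {\em closed under restriction} if, along with $v$, it contains $S\mapsto v(S\cap T)$ for every $T$. The subadditive, XOS and submodular classes have this property.

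\begin{theorem}\label{thm:blackbox}
Consider a class of subadditive valuations that is closed under restriction. Let ALG be an algorithm that finds $\rho$-APS allocations for this class under arbitrary entitlements, where $0<\rho\le1$. Then every instance in the class, with arbitrary entitlements, has a lottery that is $\frac{\rho}{44}$-APS ex-post and $10^{-4}$-MES ex-ante.
\end{theorem}

We have not optimized these constants. For equal entitlements, a simpler argument gives better ones.

\begin{theorem}\label{thm:equal}
Suppose that $\rho$-MMS allocations exist for all instances with at most $2n$ equally entitled subadditive agents. Then every instance with $n$ such agents has a lottery that is $\frac\rho4$-MMS ex-post and gives every agent $\frac15$ of her partition MES ex-ante.
\end{theorem}

Applying these theorems to the results of~\cite{FG25} and~\cite{LS26} gives the following.

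\begin{corollary}
For subadditive valuations, a constant ex-ante ratio is compatible with $\Omega(\log\log m/\log m)$-APS ex-post under arbitrary entitlements, and with $\Omega(1/\log^*n)$-MMS ex-post under equal entitlements.
\end{corollary}

One may hope to raise the ex-ante constants to their optimal values, as in the additive case. This is impossible, however weak the ex-post requirement is.

\begin{theorem}\label{thm:negative}
Consider lotteries that are $\rho$-APS ex-post for some $\rho>0$.
\begin{enumerate}
\item For every $n$, there is an instance with $n$ equally entitled XOS agents in which no such lottery is better than $\frac{n}{2n-1}$-MES ex-ante. This also holds for the MMS and the partition MES.
\item For every $\eta>\frac13$, there is an instance with subadditive valuations and unequal entitlements in which no such lottery is $\eta$-MES ex-ante.
\end{enumerate}
\end{theorem}

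The first bound is tight within $4\%$, for every number of agents.

\begin{theorem}\label{thm:XOS}
For every $\frac12\le\theta<1$, every instance with $n$ equally entitled XOS agents has a lottery that is $\frac{1-\theta}{2}$-APS ex-post and $\left(0.96\,\theta\,\frac{n}{2n-1}\right)$-MES ex-ante.
\end{theorem}

The same method applies to arbitrary entitlements. There it also improves on the ex-post ratio of $\frac16$ from~\cite{FG25}.

\begin{theorem}\label{thm:XOSunequal}
Every instance with XOS valuations and arbitrary entitlements has a lottery that is $\frac3{16}$-APS ex-post and $\frac16$-MES ex-ante.
\end{theorem}

\begin{table}[hbt]
\centering
\renewcommand{\arraystretch}{1.5}
\small
\begin{tabular}{|l||c|c|c|}
\hline
 & previously & this paper & ex-ante at most\\
\hline\hline
Subadditive, equal & $\big(\Omega(\frac1{\log^*n}),\Omega(\frac1{\log^*n})\big)$ & $\big(\frac15,\Omega(\frac1{\log^*n})\big)$ & $\frac12$ (known)\\
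\hline
Subadditive, arbitrary & none & $\big(10^{-4},\Omega(\frac{\log\log m}{\log m})\big)$ & $\frac13$\\
\hline
XOS, equal & $(\frac4{27},\frac4{17})$, $(\frac5{37},\frac5{16})$ & $(0.48\,\theta,\frac{1-\theta}2)$ & $\frac12$\\
\hline
XOS, arbitrary & none & $(\frac16,\frac3{16})$ & $\frac12$\\
\hline
\end{tabular}
\caption{Pairs of simultaneous (ex-ante, ex-post) ratios. The previous pairs follow from~\cite{Fei26} and~\cite{LS26}. They, and the first row, refer to the partition MES and the MMS.}
\end{table}

\section{Proofs of our main results}

\subsection{Basic tools}

We write $x^+=\max[x,0]$. We denote by $\MES_i(T)$ the MES of agent $i$ when her valuation is restricted to $T$. By subadditivity,
\begin{equation}\label{eq:MES}
\MES_i\le\MES_i(T)+\MES_i(\items\setminus T),\qquad \MES_i(T)\le b_i\sum_{e\in T}v_i(e).
\end{equation}
Both shares are nondecreasing in the entitlement. Hence existence results also apply when the entitlements sum to less than~$1$.

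We often cut bundles as follows. Suppose that $v(B)\ge a>0$ and every item of $B$ is worth less than $\delta$. Then a minimal subset of value at least $a$ is worth less than $a+\delta$, and the rest of $B$ is worth more than $v(B)-a-\delta$.

We use two known results. A {\em fractional allocation} is a nonnegative matrix $x$ with $\sum_i x_{ie}\le1$ for every item $e$.

\begin{lemma}[\cite{Fei09,FG25}]\label{lem:half}
Every instance with subadditive valuations and arbitrary entitlements has a lottery that is $\frac12$-MES ex-ante.
\end{lemma}

\begin{lemma}[\cite{BCKM13}; see also \cite{ST93,BEF22}]\label{lem:round}
Let $x$ be a fractional allocation, and let $w_i$ be nonnegative additive functions. There is a lottery with $\Pr[e\in A_i]=x_{ie}$ such that in every outcome and for every $i$, the size $|A_i|$ is $\sum_e x_{ie}$ rounded up or down, and $w_i(A_i)\ge\sum_e w_i(e)x_{ie}-\max_e w_i(e)$.
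\end{lemma}

We also use the fractional form of Hall's theorem. Nonnegative demands on the left side of a bipartite graph can be met within capacities on the right side, provided that the demand of every left set is at most the capacity of its neighborhood.

\begin{lemma}\label{lem:konig}
Let $K$ be a positive integer. Suppose that a fractional matching saturates the left side of a bipartite graph, and has load at most $1-\frac1K$ on every vertex of a set $U$ on the right side. Then its support contains $K$ matchings, each saturating the left side, such that every vertex of $U$ is missed by at least one of them.
\end{lemma}

\begin{proof}
Multiply the fractional matching by $K$. By integrality of flows, its support carries a multigraph with left degrees $K$, right degrees at most $K$, and degrees at most $K-1$ in $U$. By K\H{o}nig's theorem, the edges of this multigraph split into $K$ matchings.
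\end{proof}

\subsection{The two worlds conflict}

We prove Theorem~\ref{thm:negative}.

\medskip
\begin{proof}
Both instances contain a set $Z$ of $n$ items, and $n-1$ agents with entitlement $\frac1n$ and valuation $|S\cap Z|$. Each of these agents has a positive APS (and in the first instance, a positive MMS), so she must get an item of $Z$ in every outcome. At most one item of $Z$ is left for a {\em special} agent.

For the first part, add a set $F$ of $n-1$ items. The special agent has entitlement $\frac1n$ and the XOS valuation $\max[\,|S\cap Z|,\ \min[1,|S\cap F|]\,]$. The partition into $Z$ and the singletons of $F$ has average value $\frac{2n-1}n$. However, she never gets more than~$1$.

For the second part, add instead disjoint sets $F_1,\dots,F_{n-1}$ of $k$ items each, where $k>n^2$. For each $F_j$, add an agent with entitlement $\frac1k$ and valuation $|S\cap F_j|$. Her APS is $1$, so she must get an item of $F_j$. The special agent has entitlement $b=\frac1n-\frac{n-1}k$ and valuation $\max[\,|S\cap Z|,u_1(S),\dots,u_{n-1}(S)]$. Here $u_j(S)$ is $2$ if $S\supseteq F_j$, is $0$ if $S\cap F_j=\emptyset$, and is $1$ otherwise. This valuation is a maximum of subadditive functions, so it is subadditive.

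Choosing each of $Z,F_1,\dots,F_{n-1}$ with probability $b$ shows that her MES is at least $b(3n-2)$. Again she never gets more than $1$. Let $k$, and then $n$, tend to infinity.
\end{proof}

\subsection{A blackbox transformation for arbitrary entitlements}

This section proves Theorem~\ref{thm:blackbox}. We first call ALG, and then show that its allocation can be modified in many ways. A bundle of small items is easy to vacate, because either of two halves suffices for its owner. Single items held by agents of small entitlement are also easy to vacate. The remaining single items form a set $C$ on which there may be no slack at all. The main step shows that whenever slack is missing, enough holders of $C$ can be moved to bundles of small items by a second call to ALG.

Let $\delta=\rho/44$. Scale the valuations so that every positive APS equals $1$. An agent is {\em satisfied} if she gets value at least $\delta$, or if her APS is zero. A lottery is {\em safe} if it always satisfies all agents.

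Consider an agent $i$ with $\APS_i=1$. An item is {\em large} for her if it is worth at least $\delta$, and {\em small} otherwise. Let $L_i$ be her set of large items, and let
$$q_i=(1-b_i|L_i|)^+.$$
The random bundle that defines her APS avoids $L_i$ with probability at least $q_i$. If $q_i>0$, we may condition on this event, and obtain
\begin{equation}\label{eq:small}
\text{a $(b_i/q_i)$-bounded random bundle of small items, always of value at least $1$.}
\end{equation}

\paragraph{The first call to ALG.}
If $q_i>\frac14$, restrict $v_i$ to the small items. Her APS remains at least $\frac15$. Indeed, as $\delta\le\frac1{15}$, we can cut the bundle in~(\ref{eq:small}) into four pieces of value at least $\frac15$, and choose one of them at random.

Run ALG on the resulting instance. An agent with positive APS is a {\em holder} if $q_i\le\frac14$ and her bundle contains a large item. She keeps only one such item, denoted $Q(i)$. Note that
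\begin{equation}\label{eq:list}
|L_j|\ge\frac{3}{4b_j}\qquad\text{for every holder } j.
\end{equation}
Every other agent with positive APS has received small items of total value at least $\rho/5\ge3\delta$. Cut them into a first and a second set, each of value at least $\delta$. Let $I_1$ be the union of the first sets, and $I_2$ the union of the second sets. These two unions are disjoint from each other and from the items of the matching $Q$.

Let $b^*$ be a weighted median of the entitlements: the agents with $b_i<b^*$ have total entitlement at most $\frac12$, and so do the agents with $b_i>b^*$. Let $J$ be the set of holders with $b_j\ge b^*/4$, and let $J^-$ be the set of other holders. Define $C=Q(J)$. Then $|C|\le4/b^*$.

\begin{claim}\label{cl:regions}
There are sets $F_1,\dots,F_{12}$ with union $\items\setminus C$ such that, for every $k$, all agents outside $J$ can be satisfied simultaneously without using items of $C\cup F_k$.
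\end{claim}

\begin{proof}
Consider a nonempty $J'\subseteq J^-$, and let $j$ have the smallest entitlement in $J'$. All agents of $J'\cup J$ have entitlement at least $b_j$. Agents with entitlement at least $b^*>4b_j$ account for at least half of the total entitlement. Hence, using~(\ref{eq:list}),
$$|J'|+|C|\le\frac{1}{8b_j}+\frac1{2b_j}\le\frac56|L_j|.$$
It follows that $|J'|\le\frac56|L_j\setminus C|$. By Hall's theorem and Lemma~\ref{lem:konig}, there are six matchings of $J^-$ to large items outside $C$, such that every item is missed by one of them.

Let $Y$ be one of these matchings, and let $a\in\{1,2\}$. Consider the union of $Y$ with the restriction of $Q$ to $J^-$. Every nontrivial component is a cycle (possibly a doubled edge), or a path that starts at an item used only by $Q$ and ends at an item used only by $Y$. Use $Q$ on the paths that end in $I_a$, and use $Y$ on all other components. The resulting matching saturates $J^-$ and avoids $I_a$. Together with $I_a$, it satisfies all agents outside $J$. The items of $\items\setminus C$ that remain unused form one of our twelve sets.

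Now let $e\notin C$, and choose $Y$ that misses $e$. If $Q$ also misses $e$, then $e$ is unused for any $a$ with $e\notin I_a$. Otherwise $e$ starts a path, and $e$ is unused for any $a$ such that this path does not end in $I_a$.
\end{proof}

\paragraph{Releasing holders.}
Call $j\in J$ {\em releasable} if $q_j>0$ and $b_j|C\setminus L_j|\le11q_j$. Her {\em cost} is then $c_j=\min[1,24b_j/q_j]$.

\begin{claim}\label{cl:release}
For every releasable $j$, there is an index $k(j)$ such that the restriction of $v_j$ to $F_{k(j)}$ has APS at least $\frac1{24}$ at entitlement $c_j$.
\end{claim}

\begin{proof}
Let $B$ be the random bundle in~(\ref{eq:small}). Then $\E|B\cap C|\le11$. So with probability at least $\frac12$ we have $|B\cap C|\le22$, which implies $v_j(B\setminus C)\ge1-22\delta\ge\frac12$. In this event, $v_j(B\cap F_k)\ge\frac1{24}$ for some $k$. Thus one fixed $k$ satisfies this inequality with probability at least $\frac1{24}$. Condition on the event that it does.
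\end{proof}

A {\em rearrangement} consists of a set $S$ of releasable agents of total cost at most $25$, and a matching $R$ that gives each $j\in J\setminus S$ an item $R(j)\in L_j$. Disjoint sets $X_1,\dots,X_n\subseteq C$ {\em agree} with the rearrangement if, for every $i$, each item of $X_i$ either equals $R(i)$ or is not used by $R$.

\begin{claim}\label{cl:realize}
If $X_1,\dots,X_n$ agree with a rearrangement, then there is a safe lottery in which every agent $i$ has expected value at least $v_i(X_i)/74$.
\end{claim}

\begin{proof}
Draw an arc from $Q(j)$ to $R(j)$ for each $j\in J\setminus S$. The items of $C$ are thereby divided among disjoint directed cycles and paths, where a path may consist of a single item. Each path starts at an item not used by $R$. It ends either at an item outside $C$, or at $Q(j)$ for some $j\in S$. To {\em switch} a component means that its holders give up their items in $Q$, and those not in $S$ take their items in $R$.

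We divide the components into classes, each with an index $k\in\{1,\dots,12\}$.
\begin{itemize}
\item A path that ends outside $C$ is assigned to an index $k$ such that its last item lies in $F_k$. This gives twelve classes. Add all cycles to the first of them.
\item For each $k$, split the agents $j\in S$ with $k(j)=k$ into as few groups as possible, each of cost at most $1$. For each $k$, at most one group has cost $\frac12$ or less. Hence there are at most $2\cdot25+12=62$ groups. The paths that end at the agents of one group form a class with index $k$.
\end{itemize}

For a class with index $k$, construct an allocation as follows. Switch the components in the class, and let the other agents of $J$ keep their items. Satisfy the agents outside $J$ without using $C\cup F_k$, by Claim~\ref{cl:regions}. For a class of the first kind, the new items that are needed lie in $F_k$, and so are available. For a class of the second kind, run ALG on the group, with items $F_k$ and entitlements $c_j$. By Claim~\ref{cl:release}, each member gets at least $\rho/24\ge\delta$.

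All agents are now satisfied. Moreover, every item of $X_i$ that lies in a switched component is either held by $i$, or is free and can be given to her. Choose one of the at most $74$ classes uniformly at random. The claim follows from subadditivity.
\end{proof}

It remains to show that there are enough rearrangements. For $j\in J$, let $r_j=q_j$ if $j$ is releasable, and $r_j=0$ otherwise. For $J'\subseteq J$, write
$$Z=\bigcup_{j\in J'}L_j,\qquad \beta=\sum_{j\in J'}b_j,\qquad D=|Z|-\sum_{j\in J'}(1-q_j),\qquad D'=|Z|-\sum_{j\in J'}(1-r_j).$$
The matching $Q$ shows that $|Z|\ge|J'|$. Also, $1-q_j\le\min[1,b_j|Z|]$ for $j\in J'$. As the entitlements sum to $1$, we obtain
\begin{equation}\label{eq:D}
D\ge\sum_{j\in J'}q_j,\qquad D\ge(1-\beta)|Z|,\qquad D\ge\sum_{i=1}^n(b_i|Z|-1)^+.
\end{equation}
If $\beta>\frac12$, then $J'$ contains an agent with $b_j\le b^*$. So by~(\ref{eq:list}),
\begin{equation}\label{eq:Z}
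\beta>\tfrac12\quad\Longrightarrow\quad|Z|\ge\frac{3}{4b^*}.
\end{equation}

\begin{claim}\label{cl:slack}
For every $J'\subseteq J$ we have $D'\ge D/2$.
\end{claim}

\begin{proof}
The difference $D-D'$ is the sum of $q_j$ over the agents of $J'$ that are not releasable. If $\beta\le\frac12$, this sum is at most $|J'|/4\le|Z|/4\le D/2$.

Suppose that $\beta>\frac12$. Items of $C\setminus Z$ are held by agents of $J\setminus J'$. Hence, by~(\ref{eq:Z}),
$$|C\setminus Z|\le\frac{4(1-\beta)}{b^*}\le\frac{16}3(1-\beta)|Z|.$$
If $j\in J'$ is not releasable and $q_j>0$, then $b_j|L_j|=1-q_j$, and
$$11q_j<b_j|C\setminus L_j|\le b_j|C\setminus Z|+b_j|Z|-(1-q_j).$$
The right-hand side is nonnegative for every $j\in J'$. Summing over $J'$ and using~(\ref{eq:D}),
$$11(D-D')\le|C\setminus Z|+D-(1-\beta)|Z|\le D+\frac{13}3(1-\beta)|Z|\le\frac{16}3D.$$
Thus $D-D'\le D/2$ in this case too.
\end{proof}

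To control the cost of the released agents we use {\em slots}, as in Shmoys and Tardos~\cite{ST93}. Suppose that each releasable $j$ is to be released to an extent $r'_j\le r_j$. Place consecutive intervals of lengths $r'_j$ on the positive real line, starting at $0$, in order of nonincreasing cost. The slots are the intervals $[0,1],[1,2],\dots$, and we treat them as additional items. Agent $j$ is fractionally matched to a slot by the length of the overlap between her interval and the slot.

Consider a matching in the support. An agent matched to the first slot costs at most $1$. An agent matched to a later slot costs at most the average cost in the preceding slot. So the agents matched to slots have total cost at most $1+\sum_j r'_jc_j\le25$. Consequently, every matching of all of $J$ to large items and to overlapping slots is a rearrangement.

\paragraph{Three safe lotteries.}
Call agent $i$ {\em big} if $b_i>3b^*$.

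\medskip\noindent
{\em The first lottery gives every agent at least $\MES_i(\items\setminus C)/24$.}
Draw an allocation $(X_i)$ of $\items\setminus C$ from Lemma~\ref{lem:half}, and draw $k\in\{1,\dots,12\}$ uniformly. The agents of $J$ keep their items, and the others are satisfied as in Claim~\ref{cl:regions}. In addition, agent $i$ gets $X_i\cap F_k$. The bound follows from subadditivity.

\medskip\noindent
{\em The second lottery gives every agent who is not big at least $\MES_i(C)/1776$.}
Give each $j\in J$ the demand $d_j=1-\frac13(1-q_j)-\frac23r_j\ge0$. By Claim~\ref{cl:slack} and~(\ref{eq:D}), every $J'\subseteq J$ satisfies
$$\sum_{j\in J'}d_j=\frac23(|Z|-D')+\frac13\sum_{j\in J'}q_j\le\frac23|Z|.$$
So the demands can be met by large items, using at most $\frac23$ of each item.

Let $a_{je}=(1-q_j)/|L_j|$ if $j\in J$ and $e\in L_j$, and let $a_{je}=0$ otherwise. Note that $a_{je}\le b_j$. Give $j$ a further fraction $a_{je}/3$ of each item $e$, and match her to slots to the extent $\frac23r_j$. Now every $j\in J$ has total weight exactly~$1$.

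For every agent $i$ who is not big, add a new left vertex that gets a fraction $(b_i-a_{ie})/12$ of each $e\in C$. Its total weight is at most $b_i|C|/12\le1$. The load on each item is at most $\frac23+\frac13\sum_ib_i=1$. We therefore have a fractional matching, and we draw a matching with these marginals. Its restriction to $J$ is a rearrangement.

Let $X_i$ consist of the items of $C$ that are matched to $i$ or to her new vertex. These sets agree with the rearrangement. If $i$ is not big, then $|X_i|\le2$, and $\Pr[e\in X_i]\ge b_i/12$ for every $e\in C$. By monotonicity and~(\ref{eq:MES}),
$$\E[v_i(X_i)]\ge\frac{b_i}{24}\sum_{e\in C}v_i(e)\ge\frac{\MES_i(C)}{24}.$$
Apply Claim~\ref{cl:realize}, and note that $24\cdot74=1776$.

\medskip\noindent
{\em The third lottery gives every big agent at least $\MES_i(C)/6216$.}
For a big agent let $m_i=\lceil4b_i/b^*\rceil$, so that $b_i|C|\le m_i\le\frac{13}3b_i/b^*$. Define the subadditive valuation
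$$u_i(T)=\max\{v_i(T'):T'\subseteq T\cap C,\ |T'|\le m_i\}.$$
Its MES is at least $\MES_i(C)/2$. To see this, take the random bundle $B\subseteq C$ that defines $\MES_i(C)$, and cut it into $\lceil|B|/m_i\rceil$ pieces of size at most $m_i$. The expected number of pieces is at most $2$. So we may give each piece half the probability of its bundle, and give the remaining probability to the empty set.

By Lemma~\ref{lem:half}, there are random disjoint sets $X_i\subseteq C$ for the big agents, with $|X_i|\le m_i$ and $\E[v_i(X_i)]\ge\MES_i(C)/4$. Fix an outcome, and let $U=\bigcup X_i$.

We claim that $|U\cap Z|\le21D'$ for every $J'\subseteq J$. If $\beta\le\frac12$, then $|Z|\le2D\le4D'$. If $\beta>\frac12$, then by~(\ref{eq:D}) and~(\ref{eq:Z}),
$$2D'\ge D\ge\sum_{i\text{ big}}\left(\frac{3b_i}{4b^*}-1\right)\ge\frac5{12}\sum_{i\text{ big}}\frac{b_i}{b^*}\ge\frac5{52}|U|.$$

Hence the demands $1-r_j$ can be met by large items, with capacity $\frac{20}{21}$ on $U$ and capacity $1$ elsewhere. Match the remaining weights $r_j$ to slots. Lemma~\ref{lem:konig} gives $21$ rearrangements such that every item of $U$ is unused in one of them. Choose one uniformly, delete the items that it uses from the sets $X_i$, and apply Claim~\ref{cl:realize}. The total loss is a factor of $4\cdot21\cdot74=6216$.

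\medskip
Finally, choose among the three lotteries with probabilities proportional to $24$, $1776$ and $6216$. These numbers sum to $8016$. The resulting lottery is safe, and every agent has expected value at least
$$\frac{\MES_i(\items\setminus C)+\MES_i(C)}{8016}\ge10^{-4}\cdot\MES_i.$$
This completes the proof of Theorem~\ref{thm:blackbox}.

\subsection{A market for XOS valuations}

For XOS valuations we do not need a blackbox. Every agent chooses a clause and spreads a budget over the items in proportion to this clause. Every item is then divided in proportion to the bids, as in the trading post of Shapley and Shubik~\cite{SS77}.

We choose the clauses by minimizing a potential. Its entropy term is of the kind used in Shmyrev's program for Fisher markets~\cite{Shm09,BDX11}. The closest earlier argument is the reservation theorem of Li and Sun~\cite{LS26}, which also selects clauses by a potential with thresholds. They divide items by exponential random variables. We use proportional division because we also need good bounds for an agent who buys a small fraction of a very expensive bundle.

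Let $\varphi(z)=z\ln z$, with $\varphi(0)=0$. Let $h(z)=\varphi(1+z)-\varphi(z)$, which is increasing and concave on $[0,\infty)$. Define
$$g(z)=\begin{cases}1-\dfrac{h(z)}{4\ln2}&\text{if }0\le z\le1,\\[2mm] \dfrac1{1+z}&\text{if }z\ge1.\end{cases}$$
The function $g$ is continuous, and decreases strictly from $1$ to $0$. The following calculus facts are proved in Appendix~\ref{app:g}.

\begin{claim}\label{cl:g}
The function $g\circ h^{-1}$ is convex. For all $z\ge0$ we have $\frac{0.96}{1+z}\le g(z)\le\frac1{1+z}$. For $z\le1$ we have $g(z)\ge\frac{3-z}4$.
\end{claim}

\begin{lemma}\label{lem:market}
Let every agent $i$ have a budget $b_i>0$, a target $T_i>0$, and a finite family $\mathcal W_i$ of nonnegative additive functions. Suppose that for every $i$ and all nonnegative item prices $p$ with $p(\items)\le\sum_{j\ne i}b_j$, some $w\in\mathcal W_i$ satisfies
\begin{equation}\label{eq:afford}
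w(\items)\cdot g\left(\frac{p(\mathrm{supp}\,w)}{b_i}\right)\ge T_i.
\end{equation}
Then there are $w_i\in\mathcal W_i$ and a fractional allocation $x$ with $\sum_ew_i(e)x_{ie}\ge T_i$ for all $i$.
\end{lemma}

\begin{proof}
Discard from $\mathcal W_i$ all $w$ with $w(\items)<T_i$. For each remaining $w$, define $z_i(w)\ge0$ by $w(\items)g(z_i(w))=T_i$. An agent who chooses $w_i$ bids $s_{ie}=b_iw_i(e)/w_i(\items)$ on item $e$. Choose $w_1,\dots,w_n$ so as to minimize
$$\Phi=\sum_e\Big[\varphi\Big(\sum_is_{ie}\Big)-\sum_i\varphi(s_{ie})\Big]-\sum_ib_i\,h(z_i(w_i)).$$

Fix $i$, and let $p_e=\sum_{j\ne i}s_{je}$. We have the identity $\varphi(s+p)-\varphi(s)-\varphi(p)=s\,h(p/s)$. So, up to terms that do not depend on her choice, $\Phi$ equals
$$\Phi_i=\sum_{e:\,s_{ie}>0}s_{ie}\,h(p_e/s_{ie})-b_i\,h(z_i(w_i)).$$
By concavity of $h$, the sum is at most $b_i\,h(p(\mathrm{supp}\,w_i)/b_i)$. Hence a choice that satisfies~(\ref{eq:afford}) would give $\Phi_i\le0$. By minimality, her actual choice also has $\Phi_i\le0$.

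Let $x_{ie}=s_{ie}/(s_{ie}+p_e)$ if $s_{ie}>0$, and $x_{ie}=0$ otherwise. This is a fractional allocation. Draw an item $e$ with probability $s_{ie}/b_i$, and let $z=p_e/s_{ie}$. The inequality $\Phi_i\le0$ says that $\E[h(z)]\le h(z_i(w_i))$. By Claim~\ref{cl:g} and Jensen's inequality,
$$\frac{\sum_ew_i(e)x_{ie}}{w_i(\items)}=\E\Big[\frac1{1+z}\Big]\ge\E[g(z)]\ge g\big(h^{-1}(\E[h(z)])\big)\ge g(z_i(w_i))=\frac{T_i}{w_i(\items)}.$$
\end{proof}

Below, when one agent is fixed, we drop her index. We write $v_{(k)}$ for the value of her $k$th best item, with $v_{(k)}=0$ for $k>m$.

\subsection{XOS valuations with equal entitlements}

We prove Theorem~\ref{thm:XOS}. The first phase is that of~\cite{Fei26}. Its threshold comes from a truncation similar to that of~\cite{BEF22}.

\medskip
\begin{proof}
Fix an agent, and let $B$ be the random bundle that defines her MES. Let $\tau\ge0$ be the largest solution of
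\begin{equation}\label{eq:tau}
\E\Big[\sum_e\min[w_B(e),\tau]\Big]=\Big(2-\frac1n\Big)\tau.
\end{equation}
Let $\pi_e=\Pr[w_B(e)>\tau]$. Then $\pi_e\le\frac1n$ and $\sum_e\pi_e\le2-\frac1n$. For $\tau>0$, the latter bound is immediate from~(\ref{eq:tau}). For $\tau=0$, the sum $\sum_e\pi_e$ is the slope of the left-hand side at $0$, and a slope above $2-\frac1n$ would yield a positive solution.

Thus the weights $\pi_e/(2-\frac1n)$ are at most $\frac1n$ each, and sum to at most $1$. Since $w_B(e)\le v(e)$, we get
\begin{equation}\label{eq:top}
\MES\le\Big(2-\frac1n\Big)\tau+\sum_e\pi_e(v(e)-\tau)^+\le\Big(2-\frac1n\Big)\cdot\frac1n\sum_{k=1}^n\max[v_{(k)},\tau].
\end{equation}
Her target is $T=\max[0.96\,\tau,\frac12\APS]$.

In the first phase, the agents come in uniformly random order. An agent takes her best remaining item and leaves if this item is worth at least $\theta T$ to her. Otherwise she stays. Suppose that $n'$ agents stay, so that $n-n'$ items are removed.

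In the second phase we apply Lemma~\ref{lem:market}, with unit budgets, to the remaining items and the remaining agents with $T>0$. The family of an agent consists of one clause for each bundle, restricted to the remaining items. To check~(\ref{eq:afford}), consider prices of total at most $n'-1$.
\begin{itemize}
\item Suppose that $T=0.96\,\tau$. Let $V$ be the value under $w_B$ of the remaining items. Each removed item contributes at most $\tau/n$ to~(\ref{eq:tau}). Hence
$$\E[V]\ge\Big(1+\frac{n'-1}n\Big)\tau\ge\tau\cdot\E[1+p(B)].$$
So some outcome has $V\ge\tau(1+p(B))$. By Claim~\ref{cl:g}, it has $V\cdot g(p(B))\ge T$.
\item Suppose that $T=\frac12\APS$. The random bundle that defines her APS contains no removed item with probability at least $n'/n$. Conditioned on this event, its expected price is at most $(n'-1)/n'$. So some bundle of value at least her APS remains intact and costs less than $1$. Now use $g(1)=\frac12$.
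\end{itemize}

Round the resulting fractional allocation by Lemma~\ref{lem:round}. An agent who stayed gets at least $T$ in expectation. All remaining items are worth less than $\theta T$ to her, so she always gets at least $(1-\theta)T$. An agent who left gets at least $\theta T\ge(1-\theta)T$. This proves the ex-post bound.

An agent in position $k$ can choose an item worth at least $v_{(k)}$, whenever this value is positive. Hence her expected value, conditioned on this position, is at least
$$\max[v_{(k)},\theta T]\ge0.96\,\theta\max[v_{(k)},\tau].$$
Averaging over $k$ and using~(\ref{eq:top}) proves the ex-ante bound.
\end{proof}

\subsection{XOS valuations with arbitrary entitlements}

We prove Theorem~\ref{thm:XOSunequal}. Here no items are removed in advance. We set aside one sixth of every item for the ex-ante guarantee. An agent who relies on single items buys slightly more than one unit of them in the market, to make up for this.

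\medskip
\begin{proof}
Fix an agent. Let $t$ be the smallest number that satisfies
\begin{equation}\label{eq:t}
t\ge\max\Big[\frac3{16}\APS,\ v_{(\lceil1/b\rceil)}\Big]\qquad\text{and}\qquad 6t+b\sum_e(v(e)-t)^+\ge\MES.
\end{equation}
Let $L$ be the set of items worth at least $t$. Let $\ell=|L|$ and $q=(1-b\ell)^+$.

Agents with $t>0$ enter the market of Lemma~\ref{lem:market}, with budget $b$ and target $T=\frac{12}5t$. The family of an agent contains one clause for each bundle, restricted to $\items\setminus L$. It also contains the {\em uniform function}, which has value $T/(1+\frac q5)$ on each item of $L$ and is zero elsewhere.

Consider prices of total at most $1-b$, and let $z=p(L)/b$. The uniform function satisfies~(\ref{eq:afford}) exactly when $\ell g(z)\ge1+\frac q5$. If $q>0$, then $t>v_{(\lceil1/b\rceil)}$. So by minimality of $t$, one of the following cases applies.

\begin{enumerate}
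\item {\em $q=0$.} Then $\ell\ge1/b$, and so $\ell\ge2$. If $z\le1$, then $\ell g(z)\ge\ell/2\ge1$. Otherwise $\ell g(z)=\ell/(1+z)\ge b\ell\ge1$.

\item {\em $q>0$, and the second inequality in~(\ref{eq:t}) is an equality.} Let $B$ be the random bundle that defines her MES, and let $V=w_B(B\setminus L)$. Then
$$\E[V]\ge\MES-b\sum_{e\in L}v(e)=6t-b\ell t\ge5t,\qquad \E[1+p(B)/b]\le2.$$
So some outcome has $V\ge\frac52t(1+p(B)/b)$. By Claim~\ref{cl:g}, it has $V\cdot g(p(B)/b)\ge T$.

\item {\em $q>0$ and $t=\frac3{16}\APS$.} As in~(\ref{eq:small}), some bundle $B\subseteq\items\setminus L$ of value at least her APS has $p(B)/b\le p(\items\setminus L)/q$. If $b\ge\frac12$ or $p(\items\setminus L)\le\frac65q$, then $p(B)/b\le\frac65$. This suffices, because $g(\frac65)=\frac5{11}$ and $T=\frac9{20}\APS$.

Otherwise $b<\frac12$, and
$$0\le z\le\frac{1-b-\frac65q}{b}=\ell-1-\frac q{5b}.$$
In particular $\ell\ge2$. If $z\ge1$, then $\ell g(z)\ge1+\frac q{5b\ell}\ge1+\frac q5$. If $z<1$ and $\ell\ge3$, then $\ell g(z)\ge\frac32$. If $z<1$ and $\ell=2$, then $\ell g(z)\ge\frac{3-z}2\ge1+\frac q{10b}\ge1+\frac q5$.
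\end{enumerate}

Let $x$ be the fractional allocation given by Lemma~\ref{lem:market}. An agent who chose the uniform function discards any excess, and keeps fractions of items of $L$ that sum to exactly $1+\frac q5$.

For every agent, including those with $t=0$, fewer than $1/b$ items are worth more than $t$. So we can choose a vector $y\in[0,b]^L$ of total $1-q$ that equals $b$ on all these items. These vectors also form a fractional allocation, and hence so does $\frac56x+\frac16y$. Round the latter by Lemma~\ref{lem:round}, treating the two parts of an agent who chose a clause as two separate agents.

An agent who chose the uniform function has total weight $\frac56(1+\frac q5)+\frac16(1-q)=1$, so she gets exactly one item of $L$. An agent who chose a clause gets at least $\frac56T-t=t$ from her first part, and at most one item from her second part. An agent with $t=0$ gets at most one item.

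Thus every agent always gets at least $t\ge\frac3{16}\APS$. She gets each item worth more than $t$ with probability at least $b/6$, and these events are disjoint. By~(\ref{eq:t}), her expected value is at least $t+\frac b6\sum_e(v(e)-t)^+\ge\frac16\MES$.
\end{proof}

\section{Discussion}

By Theorem~\ref{thm:blackbox}, the best of both worlds problem for subadditive valuations is equivalent, up to constant factors, to the ex-post problem alone. By Theorem~\ref{thm:negative}, some loss is unavoidable.

We have not determined the exact loss. For XOS valuations and equal entitlements, the supremum of the ex-ante ratios that are compatible with a constant ex-post ratio lies between $0.48$ and $\frac12$. The only loss in our proof is the gap between $g(z)$ and $\frac1{1+z}$ for $z<1$. For subadditive valuations and arbitrary entitlements, the constant in Theorem~\ref{thm:blackbox} is far below the upper bound of $\frac13$.

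Unlike the transformation of~\cite{Fei26}, ours lose a constant factor ex-post. We do not know whether a constant ex-ante ratio can always be added with no such loss. Finally, our results concern existence, and we have not addressed running time.

\begin{thebibliography}{BCKM13}

\bibitem[BEF22]{BEF22} M.~Babaioff, T.~Ezra and U.~Feige. On best-of-both-worlds fair-share allocations. {\em WINE}, 2022.

\bibitem[BEF24]{BEF24} M.~Babaioff, T.~Ezra and U.~Feige. Fair-share allocations for agents with arbitrary entitlements. {\em Mathematics of Operations Research}, 2024.

\bibitem[BDX11]{BDX11} B.~Birnbaum, N.~Devanur and L.~Xiao. Distributed algorithms via gradient descent for Fisher markets. {\em EC}, 2011.

\bibitem[Bud11]{Bud11} E.~Budish. The combinatorial assignment problem: approximate competitive equilibrium from equal incomes. {\em Journal of Political Economy}, 2011.

\bibitem[BCKM13]{BCKM13} E.~Budish, Y.-K.~Che, F.~Kojima and P.~Milgrom. Designing random allocation mechanisms: theory and applications. {\em American Economic Review}, 2013.

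\bibitem[Fei09]{Fei09} U.~Feige. On maximizing welfare when utility functions are subadditive. {\em SIAM Journal on Computing}, 2009.

\bibitem[Fei26]{Fei26} U.~Feige. On best of both worlds allocations with subadditive valuations. arXiv:2609.33588, 2026.

\bibitem[FG25]{FG25} U.~Feige and V.~Grinberg. Fair allocations with subadditive and XOS valuations. {\em EC}, 2025.

\bibitem[LS26]{LS26} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem[SS77]{SS77} L.~Shapley and M.~Shubik. Trade using one commodity as a means of payment. {\em Journal of Political Economy}, 1977.

\bibitem[ST93]{ST93} D.~Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. {\em Mathematical Programming}, 1993.

\bibitem[Shm09]{Shm09} V.~Shmyrev. An algorithm for finding equilibrium in the linear exchange model with fixed budgets. {\em Journal of Applied and Industrial Mathematics}, 2009.

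\end{thebibliography}

\appendix

\section{Subadditive valuations with equal entitlements}

We prove Theorem~\ref{thm:equal}.

\medskip
\begin{proof}
Fix an agent, and let $\mu$ be her partition MES. Let $t$ be the smallest number that satisfies
$$t\ge\max\Big[\frac14\MMS,\ v_{(n)}\Big]\qquad\text{and}\qquad 5t+\frac1n\sum_e(v(e)-t)^+\ge\mu.$$
The agents come in uniformly random order. Each takes her best remaining item and leaves if this item is worth at least $t$ to her. Suppose that $n'$ agents stay.

Consider an agent who stays and has $t>0$. All remaining items are worth less than $t$ to her, and $t>v_{(n)}$. We claim that on the remaining items, her MES at entitlement $1/n'$ is at least $4t$, and she has $2n'$ disjoint sets of value at least $t$. By minimality of $t$, there are two cases.
\begin{itemize}
\item Suppose that $t=\frac14\MMS$. At least $n'$ parts of her MMS partition are intact. Each is worth at least $4t$, and can be cut into two sets of value at least $t$.
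\item Suppose that the second inequality is an equality. The values of the removed items sum to at most $(n-n')t+\sum_e(v(e)-t)^+$. So what is left of the $n$ parts that define $\mu$ has total value at least $(4n+n')t$. This gives the bound on the MES. Now cut minimal sets of value at least $t$ from these parts for as long as possible. Each such set is worth less than $2t$, and each part has a remainder worth less than $t$. This yields at least $(3n+n')/2\ge2n'$ sets.
\end{itemize}

Take a $\rho$-MMS allocation of the remaining items to two copies of every remaining agent. For $a\in\{1,2\}$, let $I_a$ be the union of the bundles of the $a$th copies. Draw an allocation $(X_i)$ of the remaining items from Lemma~\ref{lem:half}, and draw $a$ uniformly. Agent $i$ gets the bundle of her $a$th copy, together with $X_i\setminus I_a$.

She always gets at least $\rho t\ge\frac\rho4\MMS$. As $I_1$ and $I_2$ are disjoint, $v(X_i\setminus I_1)+v(X_i\setminus I_2)\ge v(X_i)$. So an agent who stays gets at least $\frac14\cdot4t=t$ in expectation. Averaging over her position in the order, the expected value of every agent is at least
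$$\frac1n\sum_{k=1}^n\max[v_{(k)},t]=t+\frac1n\sum_e(v(e)-t)^+\ge\frac\mu5.$$
\end{proof}

\section{Properties of the function $g$}\label{app:g}

We prove Claim~\ref{cl:g}.

\medskip
\begin{proof}
We have $h'(z)=\ln(1+\frac1z)$. At the point $h(z)$, the slope of $g\circ h^{-1}$ is $-1/(4\ln2)$ for $z\le1$, and is $-1/\big((1+z)^2\ln(1+\frac1z)\big)$ for $z\ge1$. The two expressions agree at $z=1$. For $z\ge1$ the function $(1+z)^2\ln(1+\frac1z)$ is increasing, because $2z\ln(1+\frac1z)\ge2\ln2>1$. Hence the slope is nondecreasing, which proves convexity.

Let $H$ be the binary entropy function with natural logarithms. Then $h(z)=(1+z)H(\frac z{1+z})$. The standard inequality $H(x)\ge(4\ln2)\,x(1-x)$ gives $h(z)\ge(4\ln2)\frac z{1+z}$. Thus $g(z)\le\frac1{1+z}$.

For the lower bounds we may assume that $z\le1$. The tangent to $h$ at any $a>0$ gives $h(z)\le\ln(1+a)+z\ln(1+\frac1a)$. Hence $g(z)\ge A-Bz$ for every row of the following table. The last row is the bound $g(z)\ge\frac{3-z}4$.

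\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$a$ & $A$ & $B$ & interval\\
\hline
$1/20$ & $0.9824$ & $1.0981$ & $[0,\ 0.09]$\\
$1/8$ & $0.9575$ & $0.7925$ & $[0.09,\ 0.18]$\\
$1/4$ & $0.9195$ & $0.5805$ & $[0.18,\ 0.4]$\\
$1/2$ & $0.8537$ & $0.3963$ & $[0.4,\ 0.6]$\\
$1$ & $0.75$ & $0.25$ & $[0.6,\ 1]$\\
\hline
\end{tabular}
\end{center}

In every row, the concave function $(1+z)(A-Bz)$ is at least $0.96$ at both ends of the interval, and hence throughout the interval.
\end{proof}

\end{document}
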